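\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\k{\Bbbk}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Lefschetz elements for subdivisions of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local face module of a triangulation of a simplex is a graded module whose Hilbert series is the local $h$-polynomial. We show that the generic Lefschetz theorem for simplicial spheres does not extend to these modules. Every simplex with at least $25$ vertices has a vertex-induced triangulation whose local face module has no weak Lefschetz element, over any field and for any special system of parameters. Passing to non-Hausdorff mapping cylinders gives realizable polyhedral spheres whose combinatorial intersection cohomology violates hard Lefschetz in every realization. In the other direction, we prove the weak Lefschetz property, and hence unimodality of the local $h$-polynomial, whenever adjacent vertices with carriers of size at least three have nested carriers.
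\end{abstract}

\maketitle

\section{Introduction}

A triangulation $\Gamma$ of the simplex with vertex set $V$ comes with a function $\sigma:\Gamma\to 2^V$ that sends each face to its \emph{carrier}, the smallest face of the simplex containing it. This is the basic example of a strong formal subdivision of lower Eulerian posets \cite{KS,Stap}. The triangulation is \emph{vertex-induced} if the carrier of each face is the union of the carriers of its vertices. For example, geometric triangulations are vertex-induced. Let $d=|V|$. Stanley \cite{Sta92} associated to $\Gamma$ its \emph{local $h$-polynomial}, which is symmetric about $d/2$. In the vertex-induced case he showed that it is the Hilbert series of a graded module $L(\Gamma)$, called the \emph{local face module}. This module depends on a field and on a \emph{special} linear system of parameters (l.s.o.p.). See Section~\ref{sec:background} for the definitions.

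Stanley proved that the local $h$-polynomial of a regular triangulation is unimodal, and conjectured the same for quasi-geometric triangulations \cite[Theorem~5.2, Conjecture~5.4]{Sta92}. Athanasiadis gave a counterexample and asked whether unimodality holds in the vertex-induced case \cite{Ath12}. Say that a linear form $\omega$ is a \emph{weak Lefschetz element} if multiplication by $\omega$ maps $L(\Gamma)_{s-1}$ onto $L(\Gamma)_s$ for all $s>d/2$. Such an element forces unimodality. For simplicial spheres, generic parameters always admit Lefschetz elements \cite{Adi,PP,KX}, and it is natural to expect a local version of this theorem. Larson and Stapledon \cite{LS} proved Lefschetz properties of local face modules that give new inequalities. They also showed that these properties can fail in positive characteristic, even for regular triangulations. To our knowledge, the case of characteristic zero has remained open. Our main result settles it negatively.

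\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro1}
For every $d\ge 25$ there is a vertex-induced triangulation $\Gamma$ of the simplex with $d$ vertices such that $L(\Gamma)$ has no weak Lefschetz element, over any field and for any special l.s.o.p.
\end{theorem}

The failure cannot be repaired by using several linear forms, or a linear form with matrix coefficients.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro2}
Fix $r\ge1$. For all sufficiently large $d$ there is a vertex-induced triangulation $\Gamma$ such that, over any field and for any special l.s.o.p., $L(\Gamma)$ has a graded quotient $M$ with
\[
\dim M_{\lfloor d/2\rfloor+1}>r\dim M_{\lfloor d/2\rfloor}.
\]
\end{theorem}

Simplicial spheres can have particular systems of parameters with no Lefschetz element \cite{Adi,CJMN}, but there one can perturb the parameters. In the theorems above, the obstruction is forced by the combinatorics.

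By Stapledon's correspondence \cite{Stap}, a strong formal subdivision is encoded by its non-Hausdorff mapping cylinder. For a vertex-induced triangulation, the cylinder is an Eulerian lattice. Stanley conjectured that every Cohen--Macaulay Eulerian lattice has a nonnegative toric $g$-polynomial \cite[\S4]{Sta87}. For polytopes this follows from Karu's hard Lefschetz theorem for combinatorial intersection cohomology \cite{Karu}, and for simplicial spheres from a generic choice of coordinates. We show that these two theorems have no common generalization to realizable polyhedral spheres.

\begin{theorem}[see Theorem~\ref{thm:IH}]\label{thm:intro3}
For every $d\ge25$ there is a polyhedral $(d-1)$-sphere that can be realized by cones in $\R^d$, and such that in no realization does a conewise linear function satisfy the hard Lefschetz theorem on combinatorial intersection cohomology.
\end{theorem}

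Here the cones of a realization are allowed to overlap, as they are for generic coordinates on a simplicial sphere.

We next give a positive result. Say that a vertex-induced triangulation is \emph{nested} if, whenever two adjacent vertices both have carriers of size at least $3$, one carrier contains the other. The triangulations in Theorem~\ref{thm:intro1} violate this condition only along the edges joining five particular vertices.

\begin{theorem}[see Theorem~\ref{thm:nested}]\label{thm:intro4}
The generic local face module of a nested triangulation has a weak Lefschetz element in characteristics $0$ and $2$. In particular, the local $h$-polynomial of a nested triangulation is unimodal.
\end{theorem}

When \emph{all} pairs of adjacent vertices have comparable carriers, unimodality follows from the work of Athanasiadis on theta polynomials \cite{Ath22}. The number $3$ in the definition is optimal in characteristic $2$ (Example~\ref{ex:char2}).

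We do not settle the two numerical problems above. Our counterexamples have unimodal local $h$-polynomials, and their mapping cylinders have nonnegative toric $g$-polynomials (Example~\ref{ex:unimodal} and Lemma~\ref{lem:cyl}). What they show is that neither problem can be solved in general by finding a Lefschetz element for these modules.

The idea behind Theorem~\ref{thm:intro1} is as follows. A special l.s.o.p. involves only five linear forms on the six vertices of a stellarly subdivided $4$-simplex. Five such faces therefore produce a polynomial ring in five variables, in which the Vandermonde determinant obstructs Lefschetz elements. The complex supporting this obstruction embeds in an unexpectedly small sphere. Joining it with a large skeleton of a simplex moves the obstruction past the middle degree.

The paper is organized as follows. Section~\ref{sec:background} contains background. We state the main results precisely in Section~\ref{sec:statements}, give examples in Section~\ref{sec:examples}, and give the proofs in Section~\ref{sec:proof}. Section~\ref{sec:cyl} treats mapping cylinders, and Section~\ref{sec:questions} lists some questions.

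\emph{Notation and conventions}: Simplicial complexes are finite, and $*$ denotes the join. The face ring of $\Delta$ over a field $\k$ is $\k[\Delta]$, with a variable $x_v$ of degree one for each vertex $v$. We abbreviate piecewise linear to PL.

\section{Background}\label{sec:background}

\subsection{Background on triangulations}

Let $V$ be a set of size $d$. A \emph{homology triangulation} of $2^V$ over $\k$ is a simplicial complex $\Gamma$ with a function $\sigma:\Gamma\to2^V$ such that, for each $F\subset V$, the set $\Gamma_F=\sigma^{-1}(2^F)$ is a subcomplex that is a homology ball over $\k$ of dimension $|F|-1$, with set of interior faces $\sigma^{-1}(F)$. If each $\Gamma_F$ is a PL ball, we call $\Gamma$ a \emph{PL triangulation}. It is then a homology triangulation over every field. If $\Gamma$ is vertex-induced, then each $\Gamma_F$ is an induced subcomplex.

Write $h(\Gamma_F;t)=\sum_{G\in\Gamma_F}t^{|G|}(1-t)^{|F|-|G|}$. The local $h$-polynomials $\ell_F(t)$ are defined by
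\begin{equation}\label{eq:localh}
h(\Gamma_F;t)=\sum_{F'\subset F}\ell_{F'}(t).
\end{equation}
They satisfy $t^{|F|}\ell_F(t^{-1})=\ell_F(t)$ \cite{Sta92,Ath12}.

\subsection{Background on local face modules}\label{ss:modules}

Let $\Gamma$ be a vertex-induced homology triangulation over $\k$. An l.s.o.p. $\theta=(\theta_i)_{i\in V}$ for $\k[\Gamma]$ is \emph{special} if it has the form
\[
\theta_i=\sum_{v\,:\,i\in\sigma(v)}a_{iv}x_v .
\]
General forms of this shape are an l.s.o.p. The carrier of a monomial is the union of the carriers of its variables, and a monomial is \emph{interior} if its carrier is $V$. Let $J\subset\k[\Gamma]$ be the ideal spanned by the interior monomials. Let $J^{(i)}$ be the ideal spanned by the monomials whose carrier contains $V\smallsetminus\{i\}$. The local face module $L(\Gamma)$ is the image of $J$ in $\k[\Gamma]/(\theta)$. We use three facts.
\begin{enumerate}
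\item[(L1)] The Hilbert series of $L(\Gamma)$ is $\ell_V(t)$ \cite[Theorem~4.6]{Sta92}, \cite{Ath12}.
\item[(L2)] The ring $\k[\Gamma]$ is Cohen--Macaulay with canonical module $J$ \cite[Chapter~II]{Sta96}. Hence $(J/\theta J)_d$ is one-dimensional, and multiplication gives perfect pairings $(\k[\Gamma]/(\theta))_s\times(J/\theta J)_{d-s}\to(J/\theta J)_d$.
\item[(L3)] The kernel of $J\to L(\Gamma)$ is $\sum_{i\in V}\theta_iJ^{(i)}$ \cite{LPS}.
\end{enumerate}
By (L2), $L(\Gamma)$ is self-dual, so a weak Lefschetz element also acts injectively below the middle degree.

\subsection{Background on PL topology}

Besides standard facts about joins, balls and general position \cite{RS}, we use two theorems.
\begin{enumerate}
\item[(P1)] If $f$ and $g$ are PL embeddings of a simplicial complex $X$ in the sphere $S^q$, and $q\ge2\dim X+2$, then there is a PL homeomorphism $\psi$ of $S^q$ with $\psi\circ f=g$ \cite{Gug}.
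\item[(P2)] If a simplicial complex has a PL embedding in $S^q$, then it is a subcomplex of some PL triangulation of $S^q$ \cite{AP}.
\end{enumerate}

\section{Lefschetz elements of local face modules}\label{sec:statements}

\subsection{A family of triangulations}\label{ss:family}

\begin{definition}\label{def:data}
Let $m,n,d,N$ be positive integers, and set
\[
s=\lfloor d/2\rfloor+1,\qquad a=s-n.
\]
Let $\cA\subset\{0,1,2,3,4\}^m$ be a nonempty set of vectors with coordinate sum $n$. We call $(\cA,d,N)$ \emph{admissible} if
\begin{enumerate}
\item every $\alpha\in\cA$ has a coordinate equal to $4$,
\item $a\ge2$, $d\ge5m$ and $N\ge d+2$, and
\item either $d>5m$, or every $\alpha\in\cA$ has a coordinate equal to $0$.
\end{enumerate}
\end{definition}

Fix an admissible triple. Choose disjoint subsets $S_1,\dots,S_m$ of $V$ of size $5$. Let $\Gamma_0$ be the geometric triangulation obtained by stellarly subdividing each face $S_i$ at a new vertex $v_i$. Its faces are the subsets of $V\cup\{v_1,\dots,v_m\}$ that contain no $S_i$. We call the six-element sets $B_i=S_i\cup\{v_i\}$ the \emph{blocks}. Define
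\[
X=\{G\subset B_1\cup\dots\cup B_m:\ \text{for some }\alpha\in\cA,\ |G\cap B_i|\le\alpha_i\text{ for all }i\}.
\]
This is a pure $(n-1)$-dimensional subcomplex of $\Gamma_0$. By condition (3), it lies in the boundary $E=\partial\Gamma_0$. Let $Z$ be the complex of all subsets of size at most $a$ of a new set of $N$ vertices.

\begin{proposition}\label{prop:construct}
There is a vertex-induced PL triangulation $\Gamma$ of $2^V$ such that
\begin{enumerate}
\item $\Gamma_F=(\Gamma_0)_F$ for all $F\ne V$, and $E=\partial\Gamma$ is an induced subcomplex of $\Gamma$, and
\item $X*Z$ is a subcomplex of $\Gamma$, and all vertices of $Z$ are interior.
\end{enumerate}
\end{proposition}

Let $Y$ be the quotient of $\k[y_1,\dots,y_m]$ by all monomials that divide no $y^\alpha$ with $\alpha\in\cA$. Its top degree is $n$, and $\dim Y_n=|\cA|$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be as in Proposition~\ref{prop:construct}. Fix any field and any special l.s.o.p.
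\begin{enumerate}
\item Suppose that $m=5$, $n=10$, and $\cA$ consists of the permutations of $(0,1,2,3,4)$. Then for every linear form $\omega$,
\[
\dim L(\Gamma)_s/\omega L(\Gamma)_{s-1}\ge N-d-1>0.
\]
\item Suppose that $|\cA|>r\dim Y_{n-1}$ and $N>d+ra|\cA|$. Then $L(\Gamma)$ has a graded quotient $M$ with $\dim M_s>r\dim M_{s-1}$.
\end{enumerate}
\end{theorem}

The set in (1) is admissible for all $d\ge25$ and $N\ge d+2$, which gives Theorem~\ref{thm:intro1}. Theorem~\ref{thm:intro2} follows from (2) and Example~\ref{ex:count}.

\subsection{Nested triangulations}

\begin{theorem}\label{thm:nested}
Let $\Gamma$ be a nested homology triangulation over $\F_2$, and let $\k$ be an infinite field of characteristic $0$ or $2$. For a general special l.s.o.p., a general linear form is a weak Lefschetz element of $L(\Gamma)$. In particular, $\ell_V(t)$ is unimodal.
\end{theorem}

\section{Examples of main results}\label{sec:examples}

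\begin{example}\label{ex:vandermonde}
Let $\cA$ be the set of permutations of $(0,1,2,3,4)$. We claim that $\omega Y_9\ne Y_{10}$ for every linear form $\omega=\sum c_iy_i$. The rank of $\omega$ can only drop under specialization, so we may assume that the $c_i$ are independent indeterminates. Define a nonzero functional $p$ on $Y_{10}$ by $p(y^\alpha)=\sgn(\alpha)c^{-\alpha}$. Every monomial $y^\beta$ that is nonzero in $Y_9$ has exactly one pair of equal exponents. Raising either of these gives a permutation, the two permutations have opposite signs, and raising any other exponent gives zero in $Y$. Hence $p(\omega y^\beta)=0$, which proves the claim.

In three variables, this functional accounts for the well-known failure of the weak Lefschetz property in $\k[x,y,z]/(x^3,y^3,z^3,xyz)$ \cite{BK}.
\end{example}

\begin{example}\label{ex:count}
Fix $r\ge1$. Let $\cA_n$ be the set of all vectors in $\{0,\dots,4\}^m$ with sum $n$ and some coordinate equal to $4$. Let $T_n$ be the coefficient of $t^n$ in $(1+\dots+t^4)^m$. Then
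\[
\sum_n(|\cA_n|-rT_{n-1})t^n=(1-rt)(1+\dots+t^4)^m-(1+\dots+t^3)^m .
\]
At $t=1/(2r)$ the right hand side is positive for large $m$. So there are $m$ and $n$ with $|\cA_n|>rT_{n-1}\ge r\dim Y_{n-1}$. The triple $(\cA_n,d,N)$ is admissible whenever $d\ge\max(5m+1,2n+2)$ and $N\ge d+2$.
\end{example}

\begin{example}\label{ex:unimodal}
Let $\Gamma$ be as in Proposition~\ref{prop:construct}. For $F\ne V$, we have $\ell_F=(t+t^2+t^3+t^4)^j$ if $F$ is a union of $j$ of the sets $S_i$, and $\ell_F=0$ otherwise. Stanley's formula \cite[Theorem~3.2]{Sta92} gives $h(\partial\Gamma)=\sum_{F\ne V}\ell_F\cdot(1+\dots+t^{d-|F|-1})$. With \eqref{eq:localh}, this yields
\[
\ell_V=\big(h(\Gamma)-h(\partial\Gamma)\big)+\sum_{F\ne V}\ell_F\cdot(t+\dots+t^{d-|F|-1}).
\]
Since $\partial\Gamma$ is induced, the first term is nonnegative, unimodal and symmetric about $d/2$ \cite{Ath22}. The other terms have the same properties, so $\ell_V$ is unimodal.
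\end{example}

\begin{example}
Every vertex-induced triangulation that refines the barycentric subdivision is nested. So is every vertex-induced triangulation whose new vertices all lie on edges of the simplex or in its interior. More generally, the definition places no condition on vertices that lie on the $1$-skeleton.
\end{example}

\begin{example}\label{ex:char2}
Let $\Gamma$ be the join of three stellarly subdivided triangles, so $d=9$ (compare \cite{LS}). For general parameters, $L(\Gamma)$ is $\k[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)$ with degrees shifted by $3$. Multiplication by $\sum c_iy_i$ from degree $4$ to degree $5$ has determinant $\pm2c_1c_2c_3$. Thus in characteristic $2$, Theorem~\ref{thm:nested} fails if carriers of size $3$ are exempted from the nesting condition. By Theorem~\ref{thm:main}, it fails in every characteristic if carriers of size $5$ are exempted.
\end{example}

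\section{Proof of main results}\label{sec:proof}

\subsection{Construction of the triangulations}

We keep the notation of Section~\ref{ss:family}.

\begin{lemma}\label{lem:moment}
The complex $X$ embeds linearly in $\R^{2n-3}$.
\end{lemma}

\begin{proof}
Place the vertices at distinct points of the moment curve $(t,t^2,\dots,t^{2n-3})$, in an order in which each block is consecutive. Suppose that the resulting linear map is not injective. Then there is a nonzero affine dependence among the vertices whose positive support $G$ and negative support $G'$ are both faces of $X$.

The coefficients of this dependence change sign at least $2n-2$ times. Otherwise some polynomial of degree at most $2n-3$ would have the same signs as the coefficients, and would pair positively with them. So there are $2n-1$ vertices that lie alternately in $G$ and $G'$. We may assume that $n$ of them lie in $G$. Then $G$ is a facet of $X$, and between any two of its vertices there is a vertex of $G'$.

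By condition (1) of Definition~\ref{def:data}, $G$ has four vertices in some block. That block must also contain three vertices of $G'$. This is impossible, since $G\cap G'=\emptyset$ and a block has six vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
Let $e=d-1-2a$. Then $e=2n-3$ if $d$ is even, and $e=2n-2$ if $d$ is odd. By Lemma~\ref{lem:moment}, $X$ has a PL embedding in the sphere $S^e$. By general position, the $(a-1)$-dimensional complex $Z$ has a PL embedding in the interior of a ball $D$ of dimension $2a-1$. So $X*Z$ embeds in the PL ball $B=S^e*D$ of dimension $d-1$, and it meets $\partial B=S^e*\partial D$ exactly in $X$.

We now have two embeddings of $X$ in PL spheres of dimension $d-2$, namely in $\partial B$ and in $E$. Since $a\ge2$, we have $d-2\ge2n=2\dim X+2$. By (P1), there is a PL homeomorphism $\partial B\to|E|$ that restricts to the identity on $X$. Use it to glue $B$ to the cone $z*E$, where $z$ is a new vertex. The result is a PL sphere of dimension $d-1$ in which the simplicial complex $(X*Z)\cup(z*E)$ is PL embedded.

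By (P2), this complex is a subcomplex of a PL triangulation $\Sigma$ of $S^{d-1}$. The link of $z$ in $\Sigma$ is a $(d-2)$-sphere containing the $(d-2)$-sphere $E$, so it equals $E$. Deleting $z$ leaves a PL ball with boundary $E$. This ball contains $X*Z$, and the vertices of $Z$ are interior.

Call a face \emph{bad} if all its vertices lie in $E$ but it is not a face of $E$. Neither $E$ nor $X*Z$ contains a bad face, because $X\subset E$. So stellar subdivision at a bad face leaves both of these subcomplexes intact. It also decreases the number of bad faces, since every new face contains the new vertex. After finitely many steps we obtain a PL ball $\Gamma$ in which $E$ is induced.

Give the faces of $E$ their carriers in $\Gamma_0$, and give all other faces the carrier $V$. This makes $\Gamma$ a PL triangulation of $2^V$. It is vertex-induced because $\Gamma_0$ is, and because every face not in $E$ contains an interior vertex.
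\end{proof}

\subsection{Failure of the Lefschetz property}

The next lemma will be used again in Section~\ref{sec:cyl}. We identify $\lambda\in\k^{B_i}$ with the point whose coordinates outside $B_i$ are zero.

\begin{lemma}\label{lem:quotient}
Let $\Theta$ be a space of linear forms in $\k[X*Z]$ of dimension at most $d$. Suppose that for each $i$ there is a nonzero $\lambda^{(i)}\in\k^{B_i}$ at which all forms in $\Theta$ vanish. Then $\k[X*Z]/(\Theta)$ has a graded quotient ring $W$ with the following properties.
\begin{enumerate}
\item[(a)] The ideal of $W$ generated by the variables of $Z$ contains $W_s$.
\item[(b)] Under the hypothesis of Theorem~\ref{thm:main}(1), $\dim W_s/\omega W_{s-1}\ge N-d-1$ for every linear form $\omega$.
\item[(c)] Under the hypothesis of Theorem~\ref{thm:main}(2), $\dim W_s>r\dim W_{s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the polynomial ring in the variables of $Z$, modulo the restrictions of the forms in $\Theta$ to these variables. This is a polynomial ring in $N'\ge N-d$ variables. Let $W=Y\otimes C/C_{>a}$. Send $x_v$ to $\lambda^{(i)}_vy_i$ for $v\in B_i$, and send each variable of $Z$ to its class in $C$. This defines a surjection onto $W$ from the polynomial ring on the vertices of $X*Z$, and it kills $\Theta$.

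Consider a monomial with nonzero image. Its degree in the variables of $Z$ is at most $a$, and for some $\alpha\in\cA$ its degree in each block $B_i$ is at most $\alpha_i$. So its support is a face of $X*Z$. Hence $W$ is a quotient of $\k[X*Z]/(\Theta)$.

We have
\[
W_s=Y_n\otimes C_a,\qquad W_{s-1}=(Y_{n-1}\otimes C_a)\oplus(Y_n\otimes C_{a-1}).
\]
Since $a\ge1$, this proves (a).

For (b), write $\omega=\omega'+\omega''$ with $\omega'\in Y_1$ and $\omega''\in C_1$. Then $W_s/\omega W_{s-1}$ surjects onto $(Y/\omega'Y)_n\otimes(C/\omega''C)_a$. The first factor is nonzero by Example~\ref{ex:vandermonde}. The second has dimension at least $N-d-1$.

For (c), we have $\dim C_a/\dim C_{a-1}=(N'+a-1)/a>r|\cA|$. Therefore
\[
r\dim W_{s-1}<(|\cA|-1)\dim C_a+\dim C_a=\dim W_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Theta$ be the span of the restrictions of the special l.s.o.p. to $X*Z$. The six vertices of $B_i$ have carriers contained in $S_i$, so only the five forms $\theta_j$ with $j\in S_i$ involve them. These forms have a common nonzero zero $\lambda^{(i)}\in\k^{B_i}$. By Lemma~\ref{lem:quotient}, we obtain a surjection $\k[\Gamma]/(\theta)\to W$.

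Let $M\subset W$ be the image of $L(\Gamma)$. The variables of $Z$ lie in $J$, so $M_s=W_s$ by (a). Also $M_{s-1}\subset W_{s-1}$. The two statements now follow from (b) and (c).
\end{proof}

\subsection{Nested triangulations}

Let $\Gamma$ be a vertex-induced homology triangulation over $\F_2$, with $d\ge1$. Let $\K$ be the field of rational functions over $\F_2$ in indeterminates $a_{iv}$, for $i\in\sigma(v)$, and $b_v$. We work in $\K[\Gamma]$ with
\[
\theta_i=\sum_va_{iv}x_v,\qquad\omega=\sum_vb_vx_v .
\]
In this subsection, $s$ is any integer with $s>d/2$.

A \emph{selection} is a function $I$ from $V$ to the vertices of $\Gamma$ such that $i\in\sigma(I(i))$ for all $i$. Set $x_I=\prod_ix_{I(i)}$ and $\partial_I=\prod_i\partial/\partial a_{i,I(i)}$. For a monomial $g$, let $\sqrt g$ be its square root if all its exponents are even, and $0$ otherwise.

For spheres with fully generic parameters, the following identity was conjectured by Papadakis and Petrotou \cite{PP} and proved by Karu and Xiao \cite{KX}. Its use in Lemma~\ref{lem:half} follows their anisotropy method. We include a proof that applies directly to special parameters.

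\begin{lemma}\label{lem:identity}
There is an isomorphism $\int:(J/\theta J)_d\to\K$ such that, for every interior monomial $g$ of degree $d$ and every selection $I$, we have $\int g\in\F_2(a_{iv})$ and
\[
\partial_I\int g=\Big(\int\sqrt{x_Ig}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $t=(t_i)_{i\in V}$ be new indeterminates. For a facet $G$, let $A=(a_{iv})_{i\in V,\,v\in G}$, where $a_{iv}=0$ if $i\notin\sigma(v)$. This matrix is invertible. Let $p=A^{-1}t$, extended by zero outside $G$, and define
\[
\phi_G(f)=\frac{f(p)}{\det A\,\prod_{v\in G}p_v},\qquad \int f=\sum_G\phi_G(f).
\]

We first check that $\int f$ is a polynomial in $t$ for $f\in J$. The poles of $\phi_G(f)$ are simple, and lie on the hyperplanes $p_v=0$. By Cramer's rule, $p_v\det A$ is a linear form in $t$ that depends only on the ridge $G\smallsetminus\{v\}$. On its zero set, the remaining factor $f(p)/\prod_{w\ne v}p_w$ also depends only on that ridge. So the two residues contributed by an interior ridge cancel. The residue contributed by a boundary ridge vanishes, because $f\in J$.

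It follows that $\int$ vanishes on $J_{d-1}$ and takes values in $\K$ on $J_d$. Since $\int\theta_if=t_i\int f$, it vanishes on $\theta J_{d-1}$. It is nonzero on the product of the variables of a facet. By (L2), it induces an isomorphism $(J/\theta J)_d\to\K$.

It suffices to prove the identity for each $\phi_G$. Both sides vanish if $x_Ig$ involves a variable outside $G$, so assume that it does not. We have
\[
\frac{\partial p}{\partial a_{iv}}=p_v\frac{\partial p}{\partial t_i},\qquad
\frac{\partial\det A}{\partial a_{iv}}=\det A\,\frac{\partial p_v}{\partial t_i}.
\]
Hence, for any rational function $H$ over $\F_2$ in the variables of $G$,
\[
\frac{\partial}{\partial a_{iv}}\frac{H(p)}{\det A}=\frac{\partial}{\partial t_i}\frac{(x_vH)(p)}{\det A}.
\]
The operators $\partial/\partial x_v$ commute and have square zero, so the chain rule gives $\prod_i\partial/\partial t_i=(\det A)^{-1}\prod_{v\in G}\partial/\partial x_v$. Write $x_G=\prod_{v\in G}x_v$. Starting from $H=g/x_G$ and applying the last display once for each $i$, we obtain
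\[
\partial_I\phi_G(g)=\frac1{(\det A)^2}\Big(\prod_{v\in G}\frac{\partial}{\partial x_v}\Big)\Big(\frac{x_Ig}{x_G}\Big)(p).
\]
The derivative on the right is $x_Ig/x_G^2$ if $x_Ig$ is a square, and $0$ otherwise. So the right hand side equals $\phi_G(\sqrt{x_Ig})^2$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $\xi$ be a linear functional on $(\K[\Gamma]/(\theta))_s$ that vanishes on $\omega J_{s-1}$. Let $\mu$ be a monomial of degree $s$ such that $x_I$ divides $\mu^2$ for some selection $I$. Then $\xi(\mu)=0$.
\end{lemma}

\begin{proof}
By (L2), there is $u\in J_{d-s}$ with $\xi(f)=\int uf$ for all $f$. Write $u=\sum_\nu c_\nu\nu$ as a combination of interior monomials. For any monomial $g$ of degree $2s-d-1$ we have $gu\in J_{s-1}$, and so
\[
0=\xi(\omega gu)=\sum_vb_v\sum_\nu c_\nu^2\int x_vg\nu^2 .
\]
Derivations of $\K$ kill the squares $c_\nu^2$. Applying $\partial/\partial b_v$ for each $v$ shows that $\sum_\nu c_\nu^2\int g'\nu^2=0$ for every monomial $g'$ of degree $2s-d$. Take $g'=\mu^2/x_I$ and apply $\partial_I$. By Lemma~\ref{lem:identity},
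\[
0=\sum_\nu c_\nu^2\Big(\int\mu\nu\Big)^2=\xi(\mu)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
We prove by induction on $d$ that, over $\K$,
\begin{equation}\label{eq:goal}
J_s=\omega J_{s-1}+\sum_{i\in V}\theta_iJ^{(i)}_{s-1}\qquad\text{for all }s>d/2 .
\end{equation}
This says that a certain matrix over $\mathbb{Z}[a_{iv},b_v]$ has a maximal minor that is nonzero modulo $2$. The same equality then holds for general parameters over any infinite field of characteristic $0$ or $2$. Unimodality follows from (L1) and the symmetry of $\ell_V$.

Suppose that \eqref{eq:goal} fails. By (L3), there is a functional $\xi$ as in Lemma~\ref{lem:half} that is nonzero on some interior monomial. For a monomial $\mu$, let $n_j(\mu)$ be the number of its factors, with multiplicity, whose carrier has size $j$. Let $\mu_{\le j}$ and $\mu_{>j}$ be the products of the factors whose carriers have size at most $j$ and greater than $j$ respectively. Let $F_j(\mu)$ be the carrier of $\mu_{\le j}$. Among the interior monomials with $\xi(\mu)\ne0$, choose one that lexicographically maximizes
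\begin{equation}\label{eq:weight}
\big(n_d,\ |F_{d-1}|,\ n_{d-1},\ |F_{d-2}|,\ \dots,\ n_3,\ |F_2|\big).
\end{equation}

\emph{Claim: if $j\ge2$ and $F_j(\mu)\ne V$, then $2\deg\mu_{\le j}\le|F_j(\mu)|$.}

Suppose not, and let $F=F_j(\mu)$. Since $\Gamma_F$ is induced, $\K[\Gamma_F]$ is the subring of $\K[\Gamma]$ generated by the variables of $\Gamma_F$. Let $\omega'$ and $\theta_i'$ be the parts of $\omega$ and $\theta_i$ that involve these variables. The triangulation $\Gamma_F$ is nested, so by induction
\[
\mu_{\le j}=\omega'f+\sum_{i\in F}\theta_i'f_i .
\]
Here $f$ and the $f_i$ lie in $\K[\Gamma_F]$, the monomials of $f$ have carrier $F$, and those of $f_i$ have carrier containing $F\smallsetminus\{i\}$. The functional $\xi$ vanishes on $\omega f\mu_{>j}$, because $f\mu_{>j}\in J$. It also vanishes on each $\theta_if_i\mu_{>j}$. Hence
\[
0\ne\xi(\mu)=\xi\big((\omega-\omega')f\mu_{>j}\big)+\sum_{i\in F}\xi\big((\theta_i-\theta_i')f_i\mu_{>j}\big).
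\]
Every vertex in $\omega-\omega'$ has carrier not contained in $F$. Every vertex in $\theta_i-\theta_i'$ has carrier containing $i$ and not contained in $F$. So there is a monomial $\tilde\mu=\nu\mu_{>j}$ with $\xi(\tilde\mu)\ne0$, where the carrier of $\nu$ strictly contains $F$. In particular, $\tilde\mu$ is interior.

Let $k$ be the largest size of the carrier of a factor of $\nu$, and let $j'=\max(j,k)$. Then $n_l(\tilde\mu)=n_l(\mu)$ for $l>j'$, and $F_l(\tilde\mu)\supset F_l(\mu)$ for $l\ge j'$. If $k>j$, then $n_k(\tilde\mu)>n_k(\mu)$. If $k\le j$, then $F_j(\tilde\mu)$ strictly contains $F_j(\mu)$. In both cases \eqref{eq:weight} is larger for $\tilde\mu$ than for $\mu$. This proves the claim.

Write $F_j=F_j(\mu)$. Since $2\deg\mu>d$, the claim gives
\begin{equation}\label{eq:hall}
2\deg\mu_{>j}\ge|V\smallsetminus F_j|\qquad\text{for all }j\ge2 .
\end{equation}
We now construct a selection $I$ with $x_I\mid\mu^2$. Assign each $i\in F_2$ to a vertex of $\mu_{\le2}$ whose carrier contains $i$. Each such vertex is used at most twice. It remains to match each $i\in V\smallsetminus F_2$ with its own factor of $\mu_{>2}^2$ whose carrier contains $i$.

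The support of $\mu$ is a face and $\Gamma$ is nested, so the carriers of the factors of $\mu_{>2}$ form a chain. Consequently, for $j\ge2$, an element of $F_{j+1}\smallsetminus F_j$ lies in the carrier of every factor of $\mu_{>j}$. Given a nonempty $U\subset V\smallsetminus F_2$, take $j$ maximal with $U\cap F_j=\emptyset$. Then $U$ meets the carriers of all the factors of $\mu_{>j}^2$, and by \eqref{eq:hall} there are at least $|U|$ of them. Hall's theorem gives the required matching.

Lemma~\ref{lem:half} now gives $\xi(\mu)=0$, a contradiction.
\end{proof}

\section{Mapping cylinders and intersection cohomology}\label{sec:cyl}

\subsection{The toric $g$-polynomial}

The non-Hausdorff mapping cylinder $\Cyl(\sigma)$ is the disjoint union of the posets $\Gamma$ and $2^V$, with $G<F$ for $G\in\Gamma$ and $F\subset V$ whenever $\sigma(G)\subset F$. It is Eulerian of rank $d+1$, and a subset $F\subset V$ has rank $|F|+1$ \cite{Stap}. Its atoms are the vertices of $\Gamma$ and the minimal element $q$ of $2^V$.

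If $\Gamma$ is vertex-induced, then $\Cyl(\sigma)$ is a lattice. Indeed, the join of $G,G'\in\Gamma$ is $G\cup G'$ if this is a face of $\Gamma$, and is $\sigma(G)\cup\sigma(G')\in2^V$ otherwise. The remaining joins clearly exist.

The toric $g$-polynomial of an Eulerian poset $P$ of rank $\rho>0$ is the unique polynomial of degree less than $\rho/2$ with
\begin{equation}\label{eq:toric}
t^\rho g(P;t^{-1})=\sum_{z\in P}g([\hat0,z];t)(t-1)^{\rho-\operatorname{rank}z},
\end{equation}
where $g=1$ in rank $0$. Relations between $g$-polynomials of cylinders and local $h$-polynomials are the subject of the companion paper announced in \cite{Stap}. We check the case that we need.

\begin{lemma}\label{lem:cyl}
Let $D_F(t)$ be the part of $(1-t)\ell_F(t)$ of degree at most $|F|/2$. Then $g(\Cyl(\sigma);t)=\sum_{F\subset V}D_F(t)$.
\end{lemma}

\begin{proof}
We use induction on $d$, and check that the proposed polynomial satisfies \eqref{eq:toric}. The faces of $\Gamma$ contribute
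\[
(t-1)t^dh(\Gamma;t^{-1})=(t-1)\sum_Ft^{d-|F|}\ell_F(t)
\]
to the right hand side. The elements of $2^V$ contribute $\sum_Ft^{d-|F|}D_F(t)$. By the symmetry of $\ell_F$, we have $(t-1)\ell_F(t)+D_F(t)=t^{|F|+1}D_F(t^{-1})$. So the total is $t^{d+1}\sum_FD_F(t^{-1})$, as required.
\end{proof}

Applying Theorem~\ref{thm:nested} to each $\Gamma_F$ proves Stanley's conjecture for the following lattices.

\begin{corollary}
The mapping cylinder of a nested homology triangulation over $\F_2$ has a nonnegative toric $g$-polynomial.
\end{corollary}

\subsection{Intersection cohomology}

Let $P$ be a lattice of rank $d+1$ such that $\partial P=P\smallsetminus\{\hat1\}$ is the face poset of a regular $CW$-sphere. A \emph{realization} of $P$ assigns a vector $p_v\in\R^d$ to each atom $v$, subject to the following condition. For every $z\in\partial P$, the vectors $p_v$ with $v\le z$ generate a pointed cone $C_z$, and $y\mapsto C_y$ is an isomorphism from $[\hat0,z]$ to the face lattice of $C_z$. A \emph{conewise linear function} is a compatible choice of linear functions on the cones $C_z$.

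The minimal extension sheaf $\cL$ of \cite{BBFK,BL} is defined one cone at a time, so its definition applies to any realization. Its stalk at $\hat0$ is $\R$. Its stalk at $z>\hat0$ is the minimal free cover of $\cL([\hat0,z))$ over the ring of polynomial functions on $C_z$. The intersection cohomology $\IH$ is the quotient of $\cL(\partial P)$ by the action of the linear functions on $\R^d$, graded so that these have degree one.

We use two properties that follow from the construction. The sheaf $\cL$ is flabby, and its sections over a simplicial subcomplex $\Delta$ form the face ring $\R[\Delta]$. A conewise linear function $f$ acts on $\R[\Delta]$ as $\sum_vf(p_v)x_v$.

\begin{theorem}\label{thm:IH}
Let $\Gamma$ be as in Theorem~\ref{thm:main}(1), let $P=\Cyl(\sigma)$, and let $s=\lfloor d/2\rfloor+1$. Then $\partial P$ is the face poset of a regular $CW$-sphere whose cells are combinatorial polytopes, and $P$ has a realization. For every realization and every conewise linear function $\omega$, the map $\omega:\IH_{s-1}\to\IH_s$ is not surjective.
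\end{theorem}

\begin{proof}
The triangulation $\Gamma_0$ is regular, so its mapping cylinder is the face lattice of a $d$-polytope $Q$ \cite[\S4.1]{Stap}. The poset $\partial P$ is obtained from $\partial Q$ by replacing the ball $\Gamma_0$ with the ball $\Gamma$, which has the same boundary. This proves the first assertion.

To realize $P$, start with the cone over $Q$ in $\R^{d+1}$. Choose general vectors for the interior vertices of $\Gamma$. Since $E$ is induced, every face of $\Gamma$ then spans a simplicial cone. A general projection to $\R^d$ is injective on each of the cones, and gives a realization.

Now fix any realization and any $\omega$. Let $\Theta'$ be the span of $\omega$ and the linear functions on $\R^d$. Let $\Theta\subset\Theta'$ be the subspace of functions that vanish at $p_q$. It has codimension one in $\Theta'$, and dimension at most $d$.

The element $S_i\in2^V$ has rank $6$ in $P$. The seven atoms below it are $q$ and the vertices of $B_i$. So there is a nontrivial linear relation
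\[
\sum_{v\in B_i}\lambda_v^{(i)}p_v=c_ip_q ,
\]
and $\lambda^{(i)}\ne0$ because $p_q\ne0$. Every $f\in\Theta$ is linear on $C_{S_i}$, so $\sum_v\lambda^{(i)}_vf(p_v)=0$. Thus Lemma~\ref{lem:quotient} applies to $\Theta$.

By flabbiness, $\IH/\omega\IH$ surjects onto $\R[X*Z]/(\Theta')$. This ring surjects onto the quotient of $W$ by a single linear form, which is nonzero in degree $s$ by Lemma~\ref{lem:quotient}(b).
\end{proof}

\begin{remark}
Suppose instead that $\Gamma$ is as in Theorem~\ref{thm:main}(2), with $r=2$. Then the conclusion holds for every degree one endomorphism $\omega$ of $\cL$ as a sheaf of modules over the polynomial functions. Indeed, $\omega$ acts on $\R[X*Z]$ as multiplication by a linear form. Take $\Theta$ to be the space of linear functions on $\R^d$ that vanish at $p_q$. Then $\IH/\omega\IH$ surjects onto a quotient of $W$ by two linear forms, which is nonzero in degree $s$ by Lemma~\ref{lem:quotient}(c).
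\end{remark}

\section{Further questions}\label{sec:questions}

The proof of Proposition~\ref{prop:construct} uses a homeomorphism that need not be linear, so it does not address geometric triangulations.

\begin{question}
In characteristic zero, does the generic local face module of every geometric triangulation of a simplex have a weak Lefschetz element?
\end{question}

Example~\ref{ex:char2} leaves a gap between the positive and negative results.

\begin{question}
In characteristic zero, does Theorem~\ref{thm:nested} remain true if carriers of size $3$, or of sizes $3$ and $4$, are exempted from the nesting condition? What is the smallest $d$ for which Theorem~\ref{thm:intro1} holds?
\end{question}

In Example~\ref{ex:unimodal}, unimodality survives because the boundary is induced. A numerical counterexample would need some $\Gamma_F$ with interior faces whose vertices all lie on its boundary.

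\begin{question}
Can the construction be modified to give a vertex-induced triangulation whose local $h$-polynomial is not unimodal?
\end{question}

\end{document}
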